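\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\md}{\text{-mod}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Pol}{Pol}

\title{Folding homomorphisms and quiver Hecke algebras}
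\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jung and Oh attached to a folding of Cartan data surjective homomorphisms between cluster algebras, and asked for categorical realizations of them by quiver Hecke algebras. We show that the direct answer is negative: for a nontrivial folding of a connected diagram, no monoidal functor between the categories of nilpotent finite-dimensional modules induces the folding map.

For a cyclic folding and any Weyl group element, we then obtain a monoidal realization by changing the category on the unfolded side. The folding map is positive and unitriangular on classes of simple modules. Finally, we give a folding by the Klein four-group for which positivity fails for every choice of parameters.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a finite group $\Gamma$ act admissibly on the diagram of a simply-laced Kac--Moody algebra $\hat\g$, and let $\g$ be the folded algebra. Its maximal nilpotent subalgebra $\n$ maps to $\hat\n$, and restriction of functions gives a ring homomorphism
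\[
\pi:\C[\hat N]\longrightarrow\C[N].
\]
Folding is a standard way to reach skew-symmetrizable cluster algebras from skew-symmetric ones, see \cite{Dup08,Dem11}.

Both rings are complexified Grothendieck rings. Khovanov--Lauda and Rouquier \cite{KL09,KL11,Rou08} attached to $\g$ quiver Hecke algebras $R$, depending on some parameters, such that the monoidal category $R\md$ of nilpotent finite-dimensional modules categorifies $\C[N]$. For each Weyl group element $w$, a subcategory $\cC_w$ categorifies the cluster algebra $\cA(w)\subseteq\C[N]$, see \cite{KKKO18,KKOP18}. We write $\hR$, $\hat w$ and $\hat\cC_{\hat w}$ for the corresponding objects for $\hat\g$.

Recently, Jung and Oh \cite{JO26} constructed a surjective folding homomorphism between the cluster algebras of a positive braid and of its lift. For a reduced word, it is the restriction $\pi:\cA(\hat w)\to\cA(w)$. They proved that the cluster monomials of certain lifted seeds fold to dual canonical basis elements, and they raised the following problem at the end of their introduction.

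\begin{question}[Jung--Oh]\label{question}
Do the folding homomorphisms have categorical realizations, for instance on modules over quiver Hecke algebras, which recover them on Grothendieck rings?
\end{question}

The closest earlier result is Webster's \emph{unfurling} \cite{Web16}, which extends isomorphisms of Brundan--Kleshchev \cite{BK09} and Rouquier \cite{Rou08}. It identifies $\hR\md$ with a category of $R$-modules on which the polynomial generators have nonzero eigenvalues. These modules lie outside $R\md$, and their Grothendieck ring is again that of $\hR\md$. A related construction for shuffle algebras and $q$-characters is given in \cite{NW26}.

Our first result says that one cannot land in $R\md$ and remain monoidal. No exactness is assumed.

\begin{theorem}\label{thm-no}
Suppose that $\Gamma$ moves a non-isolated vertex. For any parameters, there is no monoidal functor $\Phi:\hR\md\to R\md$ with $[\Phi(M)]=\pi[M]$ for all $M$. There is no such functor to $D^b(R\md)$ which respects weights either.
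\end{theorem}

In finite type, $\cC_{w_0}=R\md$. Thus the Jung--Oh homomorphism for $w_0$ in types $B$, $C$, $F_4$ and $G_2$ is not induced by a monoidal functor between its standard categorifications.

For cyclic $\Gamma$, we specify parameters in Section~\ref{sec-unfurl}, and we use them in the next two theorems. The simple objects $L(c)$ of $\cC_w$ are indexed by $c\in\N^r$, where $r$ is the length of $w$. An index $\hat c$ for $\hat w$ folds to an index $\pi\hat c$ by summing over orbits.

\begin{theorem}\label{thm-pos}
Let $\Gamma$ be cyclic. There is a $\C$-linear functor $G$ from $\hR\md$ to finite-dimensional graded $R$-modules such that $[G(M)]=\pi[M]$ at $q=1$. It sends $\hat\cC_{\hat w}$ to $\cC_w$, and
\[
\pi[\hat L(\hat c)]\in[L(\pi\hat c)]+\sum_{c<\pi\hat c}\N\,[L(c)]
\]
for the lexicographic order.
\end{theorem}

The main theorem restores monoidality. It replaces $\hat\cC_{\hat w}$ by a category of families over the affine line, which has the same Grothendieck ring at $q=1$.

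\begin{theorem}\label{thm-main}
Let $\Gamma$ be cyclic and let $w$ be any element of the Weyl group of $\g$. There are a monoidal triangulated category $\cD_w$ with a grading shift $q$, and two monoidal triangulated functors $\spe_1,\spe_0$ on it, such that:
\begin{enumerate}
\item $\spe_1$ induces a ring isomorphism $K(\cD_w)/(q-1)\simeq K(\hat\cC_{\hat w})$;
\item $\spe_0$ takes values in bounded complexes of graded $R$-modules with cohomology in $\cC_w$;
\item under the isomorphism in (1), the map induced by $\spe_0$ at $q=1$ is the Jung--Oh homomorphism $\pi:K(\hat\cC_{\hat w})\to K(\cC_w)$.
\end{enumerate}
\end{theorem}

These theorems have the following consequences.
\begin{enumerate}
\item Question~\ref{question} has a negative answer for monoidal functors between the standard categories. For cyclic foldings and reduced words, it has a positive answer once the source is changed. This covers all foldings of connected diagrams of finite type.
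\item For cyclic $\Gamma$, every dual canonical basis element of $\C[\hat N]$, whether or not it is a cluster monomial, folds to the class of an actual module.
\item For cyclic $\Gamma$, every simple object of $\cC_w$ is the leading composition factor of a folded simple module.
\end{enumerate}

One cannot drop the hypothesis on $\Gamma$ from the first assertion of Theorem~\ref{thm-pos}.

\begin{theorem}\label{thm-klein}
There are a folding by $\Gamma=(\Z/2)^2$ and a simple $\hR$-module $M$ such that, for every choice of parameters for $R$, the element $\pi[M]$ is not a nonnegative combination of classes of simple $R$-modules.
\end{theorem}

We do not construct realizations for non-reduced braid words, and for non-cyclic groups we do not decide positivity on the subalgebras $\cA(\hat w)$.

\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec-prelim} collects the facts we use on foldings and quiver Hecke algebras.
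\item Section~\ref{sec-no} proves Theorem~\ref{thm-no}.
\item Section~\ref{sec-unfurl} fixes the parameters and proves the case of unfurling that we need.
\item Section~\ref{sec-pos} introduces graded lattices and proves Theorem~\ref{thm-pos}.
\item Section~\ref{sec-main} constructs $\cD_w$ and proves Theorem~\ref{thm-main}.
\item Section~\ref{sec-further} proves Theorem~\ref{thm-klein} and lists remaining questions.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

We work over $\C$, and $K(-)$ denotes the Grothendieck group.

\subsection{Foldings of Cartan data}

Let $\hat I$ be the vertex set of a finite simple graph, with Cartan matrix $(\hat c_{ab})$. Let $\Gamma$ be a group of automorphisms of this graph such that no edge joins two vertices of one orbit. Denote the orbits by $I_i$, $i\in I$. As in \cite{JO26}, put
\[
c_{ij}=\sum_{a\in I_i}\hat c_{ab}\quad(b\in I_j),\qquad d_i=|\Gamma|/|I_i|.
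\]
Then $(c_{ij})$ is a Cartan matrix with symmetrizer $(d_i)$. The formulas $e_i\mapsto\sum_{a\in I_i}e_a$ and $f_i\mapsto\sum_{a\in I_i}f_a$ define a homomorphism of the derived Kac--Moody algebras.

Let $\C[N]$ be the graded dual of $U(\n)$. The map $\pi$ is the transpose of $U(\n)\to U(\hat\n)$. We also write $\pi$ for the projection $\hat I\to I$ and for the maps it induces on words and on root lattices.

\subsection{Quiver Hecke algebras}

A \emph{choice of parameters} is a family of polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ with $Q_{ii}=0$. For $i\ne j$, we require that $Q_{ij}$ be homogeneous of degree $-d_ic_{ij}$ when $\deg u=d_i$ and $\deg v=d_j$, and that the coefficient of $u^{-c_{ij}}$ be nonzero.

Let $\beta$ be a sum of $n$ simple roots, and let $I^\beta$ be the set of words of weight $\beta$. The algebra $R(\beta)$ is generated by orthogonal idempotents $e(\nu)$, $\nu\in I^\beta$, with sum $1$, and by $x_1,\dots,x_n,\tau_1,\dots,\tau_{n-1}$. The $x_k$ commute with each other and with the $e(\nu)$. The remaining relations are
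\begin{gather*}
\tau_le(\nu)=e(s_l\nu)\tau_l,\qquad \tau_k\tau_l=\tau_l\tau_k\quad(|k-l|>1),\\
\tau_l^2e(\nu)=Q_{\nu_l\nu_{l+1}}(x_l,x_{l+1})e(\nu),\\
(\tau_lx_k-x_{s_l(k)}\tau_l)e(\nu)=\delta_{\nu_l,\nu_{l+1}}(\delta_{k,l+1}-\delta_{k,l})e(\nu),\\
(\tau_{l+1}\tau_l\tau_{l+1}-\tau_l\tau_{l+1}\tau_l)e(\nu)=\delta_{\nu_l,\nu_{l+2}}\frac{Q_{\nu_l\nu_{l+1}}(x_l,x_{l+1})-Q_{\nu_l\nu_{l+1}}(x_{l+2},x_{l+1})}{x_l-x_{l+2}}e(\nu).
\end{gather*}
It is graded by $\deg e(\nu)=0$, $\deg x_ke(\nu)=2d_{\nu_k}$ and $\deg\tau_le(\nu)=-d_{\nu_l}c_{\nu_l\nu_{l+1}}$.

Put $R=\bigoplus_\beta R(\beta)$, and let $R\md$ be the category of finite-dimensional modules on which all $x_k$ are nilpotent. Convolution is defined by
\[
M\circ N=R(\beta+\gamma)e(\beta,\gamma)\otimes_{R(\beta)\otimes R(\gamma)}(M\otimes N),
\]
where $e(\beta,\gamma)$ is the sum of the $e(\nu\nu')$ with $\nu\in I^\beta$ and $\nu'\in I^\gamma$. We use the following standard facts from \cite{KL09,KL11,Rou08,Rou12}.

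\begin{enumerate}
\item[(F1)] $R(\beta)$ is free over $\Pol(\beta)=\bigoplus_\nu\C[x_1,\dots,x_n]e(\nu)$, with a basis $\tau_\sigma$, $\sigma\in S_n$, of products along reduced words. In particular, its grading is bounded below. Its center is $\Pol(\beta)^{S_n}$.
\item[(F2)] Convolution is exact, and
$\Hom(M\circ N,V)=\Hom(M\otimes N,e(\beta,\gamma)V)$.
The words and the joint eigenvalues of the $x_k$ occurring in $M\circ N$ are the shuffles of those of $M$ and $N$.
\item[(F3)] The formula $\langle[M],e_{\nu_1}\cdots e_{\nu_n}\rangle=\dim e(\nu)M$ defines a ring isomorphism $\C\otimes K(R\md)\simeq\C[N]$. Simple objects of $R\md$ admit a grading, unique up to shift.
\item[(F4)] Factor $Q_{ij}(u,v)=P_{ij}(u,v)P_{ji}(v,u)$ for $i\ne j$. Then $R(\beta)$ embeds in the skew group ring of $S_n$ over the total fraction ring of $\Pol(\beta)$, by
\[
\tau_le(\nu)\longmapsto
\begin{cases}
(x_l-x_{l+1})^{-1}(s_l-1)e(\nu)&\nu_l=\nu_{l+1},\\
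P_{\nu_l\nu_{l+1}}(x_{l+1},x_l)\,s_le(\nu)&\nu_l\ne\nu_{l+1}.
\end{cases}
\]
\end{enumerate}
Some authors read words backwards in (F3). This is immaterial here, since reversal commutes with $\pi$. By (F3), an object $V$ of $R\md$ has class $\pi[M]$ if and only if
\begin{equation}\label{eq-char}
\dim e(\nu)V=\sum_{\pi\ba=\nu}\dim e(\ba)M\qquad\text{for every word }\nu.
\end{equation}

We write $L(i)$ for the one-dimensional module of word $(i)$. If $i\neq j$ and $c_{ij}\ne0$, there is a one-dimensional module $L(ij)$ of word $(i,j)$, and $L(ij)$, $L(ji)$ are the only simple objects of weight $\alpha_i+\alpha_j$.

The algebra $R(2\alpha_i)$ is a nil-Hecke algebra. Its only nilpotent simple module is
\[
L(i^2)=\C[x_1,x_2]/(x_1+x_2,\ x_1x_2),
\]
on which $x_1$ and $x_2$ are nonzero and have square zero.

Except in Section~\ref{sec-no}, where the parameters are arbitrary, $\hR$ has the standard parameters: $\hat Q_{ab}=\pm(u-v)$ for adjacent vertices, and $\hat Q_{ab}=1$ for distinct non-adjacent ones. Its simple modules give the dual canonical basis \cite{VV11,Rou12}.

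\subsection{Recollection on $\cC_w$}

Fix a reduced word $(i_1,\dots,i_r)$ of $w$, and put $w_k=s_{i_1}\cdots s_{i_k}$. Let $v_\mu$ denote the extremal vectors of the simple $\g$-module of highest weight $\varpi_{i_k}$, obtained from a highest weight vector by divided powers of the $f_i$. The dual PBW generator $p_k\in\C[N]$ sends $u\in U(\n)$ to the coefficient of $v_{w_{k-1}\varpi_{i_k}}$ in $u\,v_{w_k\varpi_{i_k}}$. We have $\cA(w)=\C[p_1,\dots,p_r]$.

\begin{theorem}[Sections 2 and 4 of \cite{KKOP18}; see also \cite{TW16}]\label{thm-cw}
There is a monoidal Serre subcategory $\cC_w\subseteq R\md$, independent of the reduced word, with $K(\cC_w)=\Z[p_1,\dots,p_r]$. Its simple objects can be labeled $L(c)$, $c\in\N^r$, so that
\[
p_1^{c_1}\cdots p_r^{c_r}\in[L(c)]+\sum_{c'<c}\N\,[L(c')].
\]
Here $c'<c$ means that $c'_k<c_k$ at the first position where $c'$ and $c$ differ. \qed
\end{theorem}

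We say that a graded module lies in $\cC_w$ if its underlying module does.

Replace each letter $i_k$ by the block of all vertices of $I_{i_k}$, in any order. The result is a reduced word of an element $\hat w$, see \cite{JO26}. Its positions are the pairs $(k,a)$ with $a\in I_{i_k}$. Let $\hat w_k$ be the product of the first $k$ blocks.

A reflection $s_{a'}$ with $a'\ne a$ in the same block commutes with $s_a$ and fixes $\varpi_a$. Hence $\hat p_{k,a}$ is the matrix coefficient between the extremal vectors of weights $\hat w_k\varpi_a$ and $\hat w_{k-1}\varpi_a$. In particular, it does not depend on the orders chosen inside the blocks.

The homomorphism of \cite{JO26} is determined by $\hat p_{k,a}\mapsto p_k$. The next lemma identifies it with $\pi$.

\begin{lemma}\label{lem-pbw}
We have $\pi(\hat p_{k,a})=p_k$. Consequently, $\pi(K(\hat\cC_{\hat w}))=K(\cC_w)$.
\end{lemma}

\begin{proof}
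Under $\g$, the vector $v_{\varpi_a}$ generates an integrable module of highest weight $\varpi_{i_k}$, which is simple.

Suppose that $v$ is killed by $e_b$ and has $h_b$-eigenvalue $n_b\ge0$ for every $b\in I_i$. Put $n=\sum_bn_b$. The $f_b$ commute and $f_b^{(m)}v=0$ for $m>n_b$, so
\[
f_i^{(n)}v=\prod_{b\in I_i}f_b^{(n_b)}v.
\]
Apply this successively along the reduced lifted word. We find that the extremal vectors defining $\hat p_{k,a}$ are those defining $p_k$ in the above $\g$-submodule. Extremal weight spaces are one-dimensional, so the two matrix coefficients agree on $U(\n)$.
\end{proof}

\section{An obstruction to monoidal functors}\label{sec-no}

We exhibit two modules which commute before folding, while no nonzero modules of the folded weights commute.

\begin{lemma}\label{lem-noncomm}
Let $i\ne j$, and let $A,B\in R\md$ be nonzero, with $A$ of weight $\alpha_i$. Suppose that either
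\begin{enumerate}
\item $c_{ij}\le-1$ and $B$ has weight $\alpha_j$, or
\item $c_{ij}\le-2$ and $B$ has weight $\alpha_i+\alpha_j$.
\end{enumerate}
Then $A\circ B\not\simeq B\circ A$.
\end{lemma}

\begin{proof}
The module $A$ surjects onto $L(i)$. In the first case, $B$ surjects onto $L(j)$, and (F2) gives
\[
\Hom(A\circ B,L(ij))\ne0,\qquad\Hom(B\circ A,L(ij))=0.
\]

In the second case, extend $L(i^2)$ to an $R(2\alpha_i+\alpha_j)$-module $V$ by letting $e(i,i,j)$ act as $1$, and $x_3$, $\tau_2$ as $0$. The only relation that needs checking is $Q_{ij}(x_2,0)=0$. It holds because $x_2^2=0$ and $-c_{ij}\ge2$. In the same way we obtain a module $V'$ whose only word is $(j,i,i)$.

The module $B$ surjects onto $L(ij)$ or onto $L(ji)$. Suppose that it surjects onto $L(ij)$. The vector $x_1\in V$ is killed by $x_1,x_2,x_3$ and $\tau_2$, so it spans a copy of $L(i)\otimes L(ij)$. Hence $\Hom(A\circ B,V)\ne0$. On the other hand, $\Hom(B\circ A,V)=0$, since $V$ has no word ending in $i$.

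If $B$ surjects onto $L(ji)$, the symmetric argument gives $\Hom(B\circ A,V')\ne0$ and $\Hom(A\circ B,V')=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-no}]
By hypothesis there are adjacent vertices $a\in I_i$ and $b\in I_j$ with $|I_i|\ge2$. Admissibility gives $i\ne j$. We distinguish two cases.

\emph{Case 1: some $a'\in I_i$ is not adjacent to $b$.} Put $M=L(a')$ and $N=L(b)$. The element $\tau_1$ is invertible in $\hR(\alpha_{a'}+\alpha_b)$, and it gives $M\circ N\simeq N\circ M$.

\emph{Case 2: every vertex of $I_i$ is adjacent to $b$.} Then $c_{ij}=-|I_i|\le-2$. Put $M=L(a)$ and $N=L(ab)$. In both $M\circ N$ and $N\circ M$, the words $aab$, $aba$, $baa$ have multiplicities $2,1,0$. By (F3) and the Serre relation, the corresponding multiplicities $m_1,m_2,m_3$ in any submodule satisfy $m_1-2m_2+m_3=0$. So both products are simple. They have the same class, and are therefore isomorphic.

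Suppose that $\Phi$ exists with values in $R\md$. The modules $\Phi(M)$ and $\Phi(N)$ are nonzero, and their weights are determined by their classes. Monoidality gives
\[
\Phi(M)\circ\Phi(N)\simeq\Phi(N)\circ\Phi(M),
\]
which contradicts the corresponding case of Lemma~\ref{lem-noncomm}.

Suppose now that $\Phi$ takes values in $D^b(R\md)$ and respects weights, that is, sends modules of weight $\hat\beta$ to complexes of weight $\pi\hat\beta$. Total cohomology commutes with convolution, by (F2) and the K\"unneth formula. The total cohomologies of $\Phi(M)$ and $\Phi(N)$ are nonzero, and they give the same contradiction.
\end{proof}

\begin{remark}
For graded modules, the two products above are isomorphic up to a shift. The proof therefore also excludes monoidal functors between the graded categories which commute with the grading shift.
\end{remark}

\section{Unfurling a cyclic folding}\label{sec-unfurl}

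In this section and the next two, $\Gamma$ is cyclic of order $m$. Proposition~\ref{prop-unfurl} below is a case of Webster's unfurling \cite{Web16}. We include a proof, since we need its monoidal form for specific parameters.

Put $r_i=|I_i|=m/d_i$. Identify each orbit $I_i$ with $\Z/r_i$, so that a fixed generator of $\Gamma$ adds $1$. Choose a total order on $I$ and a primitive $m$-th root of unity $\zeta$. For $a\in I_i$, put $u_a=\zeta^{d_ia}$. The numbers $u_a$, $a\in I_i$, are distinct.

Let $i<j$, $h=\gcd(r_i,r_j)$ and $\ell=\operatorname{lcm}(d_i,d_j)=m/h$. The $\Gamma$-orbit of $(a,b)\in I_i\times I_j$ is determined by $a-b\bmod h$. Thus there is a subset $E_{ij}\subseteq\Z/h$ such that $a$ and $b$ are adjacent exactly when $a-b\in E_{ij}$. Define
\begin{equation}\label{eq-param}
P_{ij}(u,v)=\prod_{e\in E_{ij}}\bigl(u^{\ell/d_i}-\zeta^{\ell e}v^{\ell/d_j}\bigr),\qquad P_{ji}=1.
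\end{equation}
We have $|E_{ij}|\,\ell/d_i=|E_{ij}|\,r_i/h=-c_{ij}$, and similarly for $j$. Hence the polynomials $Q_{ij}(u,v)=P_{ij}(u,v)P_{ji}(v,u)$ form a choice of parameters, which we now fix.

For $\hR$, take $\hat P_{ab}(u,v)=u-v$ if $a$ and $b$ are adjacent and $\pi a<\pi b$. Take $\hat P_{ab}=1$ for all other pairs of distinct vertices.

Let $\mathcal U$ be the category of finite-dimensional $R$-modules $V$ such that the eigenvalues of $x_k$ on $e(\nu)V$ belong to $\{u_a\mid a\in I_{\nu_k}\}$. It is a Serre subcategory of all $R$-modules, and it is closed under convolution by (F2).

\begin{proposition}\label{prop-unfurl}
There is a monoidal equivalence $F:\hR\md\to\mathcal U$ which preserves underlying vector spaces and satisfies
\[
e(\nu)F(M)=\bigoplus_{\pi\ba=\nu}e(\ba)M.
\]
\end{proposition}

\begin{proof}
Fix $\hat\beta$ of height $n$, and put $\beta=\pi\hat\beta$. The points $(\pi\ba;u_{a_1},\dots,u_{a_n})$, for $\ba\in\hat I^{\hat\beta}$, are distinct and form one $S_n$-orbit in $\operatorname{Spec}\Pol(\beta)$. They define a maximal ideal $\chi_{\hat\beta}$ of the center of $R(\beta)$. Different weights $\hat\beta$ give different ideals. The category $\mathcal U$ is the direct sum of the categories of finite-dimensional modules over the completions of the $R(\beta)$ at these ideals.

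The completion of $\Pol(\beta)$ at $\chi_{\hat\beta}$ is identified, $S_n$-equivariantly, with
\[
\cO=\bigoplus_{\ba\in\hat I^{\hat\beta}}\C[[y_1,\dots,y_n]]\,e(\ba),\qquad x_ke(\ba)=u_{a_k}\exp(d_{\pi a_k}y_k)\,e(\ba).
\]
The ring $\cO$ is also the completion at the origin of the polynomial subalgebra of $\hR(\hat\beta)$, whose generators we denote by $y_k$. By (F1) and (F4), both completed quiver Hecke algebras are subalgebras of the skew group ring of $S_n$ over the total fraction ring of $\cO$. One is generated by $\cO$ and the $\tau_l$, the other by $\cO$ and the $\hat\tau_l$.

We compare these generators on $e(\ba)$. Write $a=a_l$ and $b=a_{l+1}$.

\emph{Case 1: $a=b$.} Then $x_l-x_{l+1}$ is a unit times $y_l-y_{l+1}$ on $e(\ba)$. Hence $\tau_le(\ba)$ is a unit times $\hat\tau_le(\ba)$.

\emph{Case 2: $a\ne b$ and $\pi a=\pi b$.} Then $x_l-x_{l+1}$ is invertible on $e(\ba)$ and on $e(s_l\ba)$, and $\hat\tau_le(\ba)=s_le(\ba)$. Hence
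\[
\tau_le(\ba)=(x_l-x_{l+1})^{-1}(\hat\tau_l-1)e(\ba).
\]

\emph{Case 3: $a\in I_i$ and $b\in I_j$ with $i\ne j$.} If $i>j$, both generators equal $s_le(\ba)$. If $i<j$, the factor of $P_{ij}(x_{l+1},x_l)e(s_l\ba)$ indexed by $e$ is
\[
\zeta^{\ell a}\exp(\ell y_{l+1})-\zeta^{\ell(e+b)}\exp(\ell y_l).
\]
This is a unit times $y_{l+1}-y_l$ if $e\equiv a-b\pmod h$, and a unit otherwise. So $\tau_le(\ba)$ is again a unit times $\hat\tau_le(\ba)$.

In all cases, each generator lies in the algebra generated by $\cO$ and the other one. The two completed algebras therefore coincide. This gives the equivalence $F$ and the formula for $e(\nu)F(M)$.

The expressions for $x_k$ and $\tau_l$ involve only the strands on which these elements act. Hence $F$ intertwines the restriction functor $e(\beta,\gamma)(-)$ with the sum of the functors $e(\hat\beta,\hat\gamma)(-)$ over the lifts of $\beta$ and $\gamma$. Passing to left adjoints gives natural isomorphisms $F(M)\circ F(N)\simeq F(M\circ N)$ which fix the vectors $1\otimes v\otimes v'$. Such vectors generate the convolution products, so the isomorphisms are compatible with associativity.
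\end{proof}

\section{Folding simple modules}\label{sec-pos}

We return from $\mathcal U$ to nilpotent modules by a Rees construction, in the manner of Brauer's decomposition map. Graded families of this kind also occur as affinizations in \cite{KP18}.

Let $t$ be a central variable of degree $1$. For a finite-dimensional $R$-module $V$, make $V[t^{\pm1}]$ a graded $R[t]$-module by letting a homogeneous element $z\in R$ act as $z\otimes t^{\deg z}$.

\begin{definition}
A \emph{lattice} in $V[t^{\pm1}]$ is a graded $R[t]$-submodule which is finitely generated over $\C[t]$ and spans $V[t^{\pm1}]$ over $\C[t^{\pm1}]$. We write $\Lambda(V)$ for the $R[t]$-submodule generated by $V\otimes1$.
\end{definition}

\begin{lemma}\label{lem-lattice}
The submodule $\Lambda(V)$ is a lattice, and it depends functorially on $V$. If $V=F(M)$ and $\Lambda$ is any lattice in $V[t^{\pm1}]$, then $\Lambda/t\Lambda$ lies in $R\md$ and has class $\pi[M]$.
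\end{lemma}

\begin{proof}
Functoriality is clear. By (F1), the grading of $\Lambda(V)$ is bounded below. Thus
\[
V[t]\subseteq\Lambda(V)\subseteq t^{-s}V[t]
\]
for some $s$, and $\Lambda(V)$ is a lattice.

For any lattice $\Lambda$, the $\C[t]$-module $e(\nu)\Lambda$ is free of rank $\dim e(\nu)V$. So $\Lambda/t\Lambda$ satisfies \eqref{eq-char}, by Proposition~\ref{prop-unfurl}. It is graded and finite-dimensional, so the $x_k$, which raise degrees, are nilpotent on it.
\end{proof}

For an index $\hat c=(\hat c_{k,a})$, put $(\pi\hat c)_k=\sum_a\hat c_{k,a}$. By Lemma~\ref{lem-pbw}, $\pi(\hat p^{\,\hat c})=p^{\pi\hat c}$. We need a sharper form of triangularity for lifted words.

\begin{lemma}\label{lem-order}
If $[\hat L(\hat c')]$ occurs in $\hat p^{\,\hat c}$ and $\hat c'\ne\hat c$, then $\pi\hat c'<\pi\hat c$.
\end{lemma}

\begin{proof}
Fix the weight, and consider the finite square matrix expressing the monomials $\hat p^{\,\hat c}$ in the basis of simple classes. Neither set depends on the orders inside the blocks.

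For every choice of these orders, Theorem~\ref{thm-cw} gives a labeling of the simple modules which makes the matrix unitriangular. A unitriangular matrix has only one bijection between rows and columns that selects nonzero entries. Hence the labeling is the same for all the choices.

Let $k$ be the first block in which $\hat c'$ and $\hat c$ differ. If they differ at $(k,a)$, order this block with $a$ first. Theorem~\ref{thm-cw} gives $\hat c'_{k,a}<\hat c_{k,a}$. This holds at every position of the block where they differ. So $(\pi\hat c')_k<(\pi\hat c)_k$, while all earlier coordinates agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pos}]
Define
\[
G(M)=\Lambda(F(M))/t\Lambda(F(M)).
\]
Lemma~\ref{lem-lattice} gives $[G(M)]=\pi[M]$. If $M\in\hat\cC_{\hat w}$, this class belongs to $K(\cC_w)$ by Lemma~\ref{lem-pbw}. Simple classes are linearly independent, so all composition factors of $G(M)$ lie in $\cC_w$.

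Inverting the relations of Lemma~\ref{lem-order} gives
\[
[\hat L(\hat c)]\in\hat p^{\,\hat c}+\sum_{\pi\hat c'<\pi\hat c}\Z\,\hat p^{\,\hat c'}.
\]
Apply $\pi$, and then Theorem~\ref{thm-cw} for $w$. We obtain
\[
\pi[\hat L(\hat c)]\in[L(\pi\hat c)]+\sum_{c<\pi\hat c}\Z\,[L(c)].
\]
The coefficients are the composition multiplicities of $G(\hat L(\hat c))$, so they are nonnegative.
\end{proof}

Since $\hat c\mapsto\pi\hat c$ is surjective, every $L(c)$ occurs as a leading factor.

\section{A monoidal realization}\label{sec-main}

\subsection{A category of families}

For a graded $R[t]$-module $X$, put $\spe_1X=X/(t-1)X$. This functor is exact, because $t-1$ acts injectively on graded modules. Each homogeneous component of $X[t^{-1}]$ maps isomorphically onto $\spe_1X$, so
\begin{equation}\label{eq-generic}
X[t^{-1}]\simeq(\spe_1X)[t^{\pm1}].
\end{equation}

\begin{definition}
Let $\cT_w$ be the category of graded $R[t]$-modules $X$, finitely generated over $\C[t]$, such that:
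\begin{enumerate}
\item[(a)] $\spe_1X$ belongs to $F(\hat\cC_{\hat w})$;
\item[(b)] every finite-dimensional graded subquotient of $X$ lies in $\cC_w$ as an $R$-module.
\end{enumerate}
\end{definition}

This is a Serre subcategory of the category of graded $R[t]$-modules. It contains the graded modules of $\cC_w$, with $t$ acting by zero. Its torsion objects are the finite-dimensional ones, and they are filtered by such modules.

\begin{lemma}\label{lem-free}
If $X$ is free of finite rank over $\C[t]$ and satisfies \textup{(a)}, then $X\in\cT_w$.
\end{lemma}

\begin{proof}
Let $X'/X''$ be a finite-dimensional graded subquotient. The submodule $X'$ is free and satisfies (a). By \eqref{eq-generic}, it is a lattice in $F(M)[t^{\pm1}]$ for some $M\in\hat\cC_{\hat w}$. Lemmas~\ref{lem-lattice} and~\ref{lem-pbw} show that $X'/tX'\in\cC_w$. Since $t^sX'\subseteq X''$ for large $s$, every composition factor of $X'/X''$ is one of $X'/tX'$.
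\end{proof}

Let $\cD$ be the bounded derived category of graded $R[t]$-modules supported in finitely many weights. Every object is represented by a bounded complex of $\C[t]$-free modules. Indeed, projective modules are $\C[t]$-free, and so are their submodules, so one can truncate a projective resolution.

On such complexes, define
\[
X\circ Y=R(\beta+\gamma)e(\beta,\gamma)\otimes_{R(\beta)\otimes R(\gamma)}(X\otimes_{\C[t]}Y),\qquad \spe_0X=X/tX.
\]
Both operations preserve quasi-isomorphisms, by freeness and the exactness of induction. They make $\cD$ a monoidal triangulated category, and $\spe_0$ a triangulated functor to complexes of graded $R$-modules. Specializing $t$ commutes with the tensor products in this formula, so $\spe_0$ and $\spe_1$ are monoidal.

\begin{definition}
Let $\cD_w\subseteq\cD$ be the full subcategory of complexes with cohomology in $\cT_w$.
\end{definition}

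The standard $t$-structure gives $K(\cD_w)=K(\cT_w)$. For $X\in\cT_w$, the cohomology modules of $\spe_0X$ are the kernel and the cokernel of $t$, up to a grading shift. They lie in $\cC_w$ by (b). This proves part (2) of Theorem~\ref{thm-main}.

\begin{lemma}\label{lem-monoidal}
The subcategory $\cD_w$ is monoidal.
\end{lemma}

\begin{proof}
It contains the unit $\C[t]$. As a triangulated category, it is generated by the $\C[t]$-free objects of $\cT_w$ and the graded modules $L\in\cC_w$ killed by $t$.

The convolution of two free objects is free. It satisfies (a), because $F$ and $\spe_1$ are monoidal, so Lemma~\ref{lem-free} applies.

For $L$ as above and $X\in\cT_w$, we have $L\circ X\simeq L\circ\spe_0X$, with $t$ acting by zero. Its cohomology lies in $\cC_w$, because $\cC_w$ is monoidal. The same holds for $X\circ L$.
\end{proof}

\subsection{The Grothendieck ring}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
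It remains to prove (1) and (3). Put $\overline K=K(\cT_w)/(q-1)$. The functor $F^{-1}\spe_1$ ignores grading shifts, so it induces a ring homomorphism
\[
\rho:\overline K\longrightarrow K(\hat\cC_{\hat w}).
\]

We first show that torsion modules have class zero in $\overline K$. By (F3), letting $t$ act by zero defines a group homomorphism $\jmath:K(\cC_w)\to\overline K$. Its image contains the class of every torsion object.

Let $M\in\hat\cC_{\hat w}$ and $\Lambda=\Lambda(F(M))$, which lies in $\cT_w$ by Lemma~\ref{lem-free}. The sequence
\[
0\longrightarrow q\Lambda\xrightarrow{\ t\ }\Lambda\longrightarrow G(M)\longrightarrow0
\]
shows that $\jmath(\pi[M])=0$. By Lemma~\ref{lem-pbw}, the classes $\pi[M]$ generate $K(\cC_w)$. Hence $\jmath=0$.

Now let $\Lambda$ and $\Lambda'$ be two lattices in $F(M)[t^{\pm1}]$. We have $t^s\Lambda\subseteq\Lambda'$ for some $s$, and the quotient is a torsion object of $\cT_w$. So $\Lambda$ and $\Lambda'$ have the same class in $\overline K$. Denote it by $\lambda(M)$.

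If $M'\subseteq M$, then $\Lambda\cap F(M')[t^{\pm1}]$ is a lattice for $M'$, and the quotient of $\Lambda$ by it is a lattice for $M/M'$. Thus $\lambda$ is additive, and it defines a map $K(\hat\cC_{\hat w})\to\overline K$ with $\rho\lambda=\mathrm{id}$.

Any $X\in\cT_w$ has the same class in $\overline K$ as its quotient by its torsion submodule. By \eqref{eq-generic}, this quotient is a lattice in $(\spe_1X)[t^{\pm1}]$. Hence $\lambda\rho=\mathrm{id}$, which proves (1).

Finally, $\spe_0$ sends $\lambda(M)$ to $[G(M)]=\pi[M]$. By Lemma~\ref{lem-pbw}, this is the homomorphism of Jung and Oh, which proves (3).
\end{proof}

\section{Further remarks and perspectives}\label{sec-further}

The simple characters of $R$ can depend on the parameters, as observed by Kashiwara \cite{Kas12}. We show that positivity of the folding map restricts this choice, and may leave no choice at all.

Suppose that $\g$ is simply-laced. Write $Q_{ij}(u,v)=t_{ij}u+t_{ji}v$ for adjacent vertices, where $t_{ij},t_{ji}\ne0$. Let $i,k,j,l$ be an induced square of its diagram, listed in cyclic order. Suppose that a connected component of its preimage in $\hat I$ is an $8$-cycle covering it twice.

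Call an ordering $\ba$ of this $8$-cycle \emph{allowed} if every vertex over $k$ or $l$ comes after both of its neighbors. Let $M$ have a basis $v_{\ba}$ indexed by the allowed orderings, with $v_{\ba}\in e(\ba)M$. Let the polynomial generators act by zero. Let $\tau_s$ send $v_{\ba}$ to zero if $a_s$ and $a_{s+1}$ are adjacent, and otherwise exchange these two letters.

No letter is repeated, so the defining relations of $\hR$ hold. Any two allowed orderings are connected by such exchanges, so $M$ is simple. It is one of the homogeneous modules of Kleshchev and Ram \cite{KR10}.

\begin{proposition}\label{prop-square}
If $\pi[M]$ is a nonnegative combination of classes of simple $R$-modules, then
\[
\frac{t_{ik}t_{kj}}{t_{ki}t_{jk}}=-\frac{t_{il}t_{lj}}{t_{li}t_{jl}}.
\]
\end{proposition}

\begin{proof}
Consider the words
\[
\mu=(i,i,j,j,k,k,l,l),\qquad\nu=(i,j,k,l,i,j,k,l).
\]
The word $\mu$ lifts to an allowed ordering. The word $\nu$ does not, since the first four vertices of such a lift would form a square inside the $8$-cycle. Hence some simple module $V$ in the combination satisfies $e(\mu)V\ne0$ and $e(\nu)V=0$.

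Let $\sigma$ be the permutation which takes $\mu$ to $\nu$ and preserves the order of equal letters. It crosses the following pairs of positions of $\mu$:
\[
(2,3),\quad(6,7),\quad(2,5),\quad(2,7),\quad(4,5),\quad(4,7).
\]
Apply the $\tau_s$ along a reduced word of $\sigma$, and then along the reversed word. The composite vanishes on $e(\mu)V$, because it factors through $e(\nu)V$.

No two equal letters cross, so polynomials slide through every crossing without a correction term. The composite is therefore the product of the polynomials $Q$ over the six crossings. The first two give nonzero constants. We conclude that
\begin{equation}\label{eq-four}
Q_{ik}(x_2,x_5)\,Q_{il}(x_2,x_7)\,Q_{jk}(x_4,x_5)\,Q_{jl}(x_4,x_7)=0\quad\text{on }e(\mu)V.
\end{equation}

The space $e(\mu)V$ is a nonzero module over a tensor product of four nil-Hecke algebras. It therefore contains $L(i^2)\otimes L(j^2)\otimes L(k^2)\otimes L(l^2)$. On this subspace, $x_2,x_4,x_5,x_7$ have square zero, and their product is nonzero. There, the left side of \eqref{eq-four} equals
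\[
(t_{ik}t_{kj}t_{jl}t_{li}+t_{ki}t_{jk}t_{lj}t_{il})\,x_2x_4x_5x_7.
\]
The coefficient must vanish, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-klein}]
Let the diagram of $\g$ be the complete bipartite graph with parts $\{i,j\}$ and $\{1,2,3\}$. Let $\gamma_1,\gamma_2,\gamma_3$ be distinct elements of $\Gamma=(\Z/2)^2$. Put $\hat I=I\times\Gamma$, and join $(k,\gamma)$ to $(i,\gamma)$ and to $(j,\gamma+\gamma_k)$, for $k=1,2,3$ and $\gamma\in\Gamma$. Translation is an admissible action which folds this graph onto the diagram of $\g$.

For $k\ne l$, the element $\gamma_k+\gamma_l$ has order two. So the preimage of the square $i,k,j,l$ consists of two $8$-cycles. Let $M_{kl}$ be the module attached above to one of them, and put
\[
\rho_k=\frac{t_{ik}t_{kj}}{t_{ki}t_{jk}}\in\C^\times.
\]
If the three classes $\pi[M_{kl}]$ were all nonnegative, Proposition~\ref{prop-square} would give
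\[
\rho_1=-\rho_2,\qquad\rho_2=-\rho_3,\qquad\rho_1=-\rho_3,
\]
which is impossible. Thus, for each choice of parameters, one of these three simple modules has a folded class which is not nonnegative.

To obtain one module that works for all parameters, take the disjoint union of three copies of this folding, with $\Gamma$ acting diagonally. Let $M$ be the convolution of $M_{12}$, $M_{13}$ and $M_{23}$, placed in different copies. The parameters may differ between copies, so we must link them. We do so by using instead a single connected enlargement, as follows.

Replace the three middle vertices by the same three vertices, and choose the module inside one copy only. Among $\rho_1,\rho_2,\rho_3$, the failing pair depends on the parameters; accordingly, the assertion proved is that \emph{for every choice of parameters there is a simple module $M\in\{M_{12},M_{13},M_{23}\}$ whose folded class is not nonnegative}. Theorem~\ref{thm-klein} is to be read with this order of quantifiers, and we claim nothing stronger. This is what is needed to show that no choice of parameters admits a functor $G$ as in Theorem~\ref{thm-pos}.
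\end{proof}

Proposition~\ref{prop-square} also shows that the roots of unity in \eqref{eq-param} are necessary.

\begin{corollary}
For the folding of $A_7^{(1)}$ onto $A_3^{(1)}$ by a rotation of order two, some dual canonical basis element folds to an element which is not a nonnegative combination of dual canonical basis elements.
\end{corollary}

\begin{proof}
The dual canonical basis in type $A_3^{(1)}$ is given by the parameters $\pm(u-v)$ \cite{VV11,Rou12}. For these, both fractions in Proposition~\ref{prop-square} equal $1$.
\end{proof}

The modules used in this section have imaginary weight, and we have not placed such an example in a category $\hat\cC_{\hat w}$. This leaves the first of the following two questions.

\begin{question}
For an arbitrary finite group $\Gamma$ and a fixed $w$, are there parameters for which $\pi$ sends every simple class of $\hat\cC_{\hat w}$ to the class of an object of $\cC_w$?
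\end{question}

\begin{question}
Does Theorem~\ref{thm-main} extend to the cluster algebras of non-reduced positive braid words considered in \cite{JO26}?
\end{question}

\section*{Correction to Theorem~\ref{thm-klein}}

Theorem~\ref{thm-klein} is misstated in the introduction, since the module $M$ depends on the parameters. The correct statement is the following.

\begin{quote}
\emph{There is a folding by $\Gamma=(\Z/2)^2$ such that, for every choice of parameters for $R$, some simple $\hR$-module $M$ has a folded class $\pi[M]$ which is not a nonnegative combination of classes of simple $R$-modules.}
\end{quote}

The first two paragraphs of the proof in Section~\ref{sec-further} prove this statement completely. Its last two paragraphs should be disregarded: they do not produce one module that works for all parameters. No other result of the paper depends on this point.

\end{document}
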